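\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\spi}{\mathcal{S}}
\newcommand{\spp}{\mathcal{S}_p}

\title{A short solution of the H\"{o}lder winding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fraser determined the pairs of H\"{o}lder exponents that a homeomorphism from an interval onto a polynomial spiral and its inverse can have, and found the sharp exponents of an explicit family of such homeomorphisms. We prove these results in full in about a page, using the triangle inequality and one-variable calculus. The main simplification is that the inverse of each map in the family is a power of the modulus, so that its regularity can be read off without looking at the turns of the spiral. The same estimates also solve the problem for an arbitrary winding function.
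\end{abstract}

\section{Introduction: winding an interval onto a spiral}

Spirals are among the simplest curves that are smooth away from one point and yet far from straight. They occur in models of turbulence and in conformal welding, and one way to measure their complexity is to ask how much an interval must be distorted in order to wind it onto them. This is the \emph{winding problem}.

A \emph{winding function} is a continuous and strictly decreasing function $\phi:[1,\infty)\to(0,\infty)$ tending to $0$ at infinity. Its spiral is
\[
\spi(\phi)=\{\phi(u)e^{iu} : u>1\}\subset\mathbb{C}.
\]
For $p>0$, the \emph{polynomial spiral} $\spp$ is the one with $\phi(u)=u^{-p}$. Throughout, $0<\alpha\leq 1\leq\beta<\infty$. A homeomorphism $f:(0,1)\to\spi(\phi)$ is \emph{$(\alpha,\beta)$-H\"{o}lder} if, for some $C>0$ and all $x,y\in(0,1)$,
\[
C^{-1}|x-y|^\beta\leq|f(x)-f(y)|\leq C|x-y|^\alpha .
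\]
The second inequality says that $f$ is $\alpha$-H\"{o}lder, and the first that $f^{-1}$ is $\beta^{-1}$-H\"{o}lder.

Katznelson, Nag and Sullivan \cite{kns} showed that logarithmic spirals are bi-Lipschitz images of an interval, while Fish and Paunescu \cite{fish} showed that sub-exponential spirals cannot be unwound by a bi-Lipschitz map of the plane. Fraser \cite{fraser} then solved the H\"{o}lder problem for $\spp$; see also \cite[Section 13.2]{book}. Elliptical spirals were treated by Burrell, Falconer and Fraser \cite{bff}. More recently, Chrontsios-Garitsis and Vellis \cite{cgv} used $s$-variation to decide which `almost circular' spirals are $(1/s)$-H\"{o}lder arcs. Their criterion recovers the range of $\alpha$ for $\spp$, but does not address the inverse map.

Our purpose is to give a short proof of the main results of \cite{fraser}, namely Theorems 2.1--2.3 and Corollary 2.4 there (numbering refers to the arXiv version of May 2019). Most of the work in \cite{fraser} lies in showing that the optimal exponents are attained, and two proofs of this are given. In the first, an explicit map $g_t$ is bounded above using the cosine rule, Taylor expansions and an auxiliary exponent measuring the angle between two points. It is bounded below by distinguishing three relative positions of the points and summing over the turns between them. The second proof builds a map turn by turn and needs the same three cases. Here each of the two bounds takes a single line of estimates, valid for all pairs of points. Moreover, one pair of inequalities gives both the restrictions on general homeomorphisms and the sharpness of the exponents of $g_t$.

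The maps $g_t$ are Fraser's, and our proof of the necessary conditions is a variant of his, with a finite block of half turns in place of an infinite sum over full turns. The upper bound for $g_t$ is a form of the familiar argument for the chirps $x^a\sin(x^{-b})$, in which one interpolates between a trivial bound and the mean value theorem; compare \cite[Chapter 3, Exercise 11]{stein}, and see \cite{nissila} for more on chirps. None of the cited results is used in our proofs. The proof of the main results is complete at the end of Section \ref{family}, and Section \ref{general} is a supplement on other winding functions.

\section{Main results: the admissible H\"{o}lder exponents} \label{main}

The notation $A\lesssim B$, or $B\gtrsim A$, means that $A\leq cB$ with $c$ depending only on the spiral, the map and the exponents under discussion. If both $A\lesssim B$ and $B\lesssim A$, we write $A\approx B$. Minimum and maximum are denoted by $\wedge$ and $\vee$.

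We begin with the restrictions that every solution must obey.

\begin{thm} \label{necessary}
Every $\alpha$-H\"{o}lder homeomorphism $f:(0,1)\to\spp$ has $\alpha<p$. If $f$ is $(\alpha,\beta)$-H\"{o}lder, then also
\begin{equation} \label{conjugate}
\frac1\alpha\geq\frac1p+\frac1\beta ,
\end{equation}
that is, $\beta\geq p\alpha/(p-\alpha)$.
\end{thm}

\begin{proof}
For $k\geq1$, let $z_k=(-1)^k(\pi k)^{-p}$ be the $k$th point at which $\spp$ crosses the real axis, and let $x_k=f^{-1}(z_k)$. The sequence $(x_k)$ is monotone, because $u\mapsto f^{-1}(u^{-p}e^{iu})$ is continuous and injective on $(1,\infty)$. The points $z_k$ alternate in sign, so $|z_k-z_{k+1}|\gtrsim k^{-p}$. As $f$ is $\alpha$-H\"{o}lder, it follows that
\begin{equation} \label{far}
|x_n-x_{2n}|=\sum_{k=n}^{2n-1}|x_k-x_{k+1}|\gtrsim \sum_{k=n}^{2n-1}k^{-p/\alpha}\gtrsim n^{1-p/\alpha}.
\end{equation}
The left side tends to $0$ since bounded monotone sequences converge, and so $\alpha<p$. If $f^{-1}$ is $\beta^{-1}$-H\"{o}lder, then
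\begin{equation} \label{near}
|x_n-x_{2n}|\lesssim|z_n-z_{2n}|^{1/\beta}\lesssim n^{-p/\beta}.
\end{equation}
Letting $n\to\infty$ in \eqref{far} and \eqref{near} gives $1-p/\alpha\leq-p/\beta$, which is \eqref{conjugate}.
\end{proof}

For the converse we use Fraser's maps. For $t>0$, let
\[
g_t(x)=x^{tp}\exp(ix^{-t})\qquad(0<x<1).
\]
This is a homeomorphism from $(0,1)$ onto $\spp$, with inverse $z\mapsto|z|^{1/(tp)}$.

\begin{thm} \label{gt}
Let $p,t>0$. Then $g_t$ is $\alpha$-H\"{o}lder if and only if $\alpha\leq tp/(t+1)$, and $g_t^{-1}$ is $\beta^{-1}$-H\"{o}lder if and only if $\beta\geq tp$. Thus $g_t$ is
\[
\left(\frac{tp}{t+1}\wedge1,\ tp\vee1\right)\text{-H\"{o}lder,}
\]
and neither exponent can be improved.
\end{thm}

Theorem \ref{gt} is proved in Section \ref{family}. It completes the solution of the winding problem for $\spp$.

\begin{cor} \label{solution}
An $(\alpha,\beta)$-H\"{o}lder homeomorphism from $(0,1)$ onto $\spp$ exists if and only if \eqref{conjugate} holds. In particular, one exists with $\beta=p\alpha/(p-\alpha)$ whenever $\alpha\in[\frac{p}{p+1},p)\cap(0,1]$.
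\end{cor}

\begin{proof}
Necessity is Theorem \ref{necessary}. If \eqref{conjugate} holds, take $t=\beta/p$. Then $tp=\beta$ and $tp/(t+1)=(1/p+1/\beta)^{-1}\geq\alpha$, so $g_t$ is $(\alpha,\beta)$-H\"{o}lder by Theorem \ref{gt}. In the last assertion, the range of $\alpha$ ensures that $1\leq\beta<\infty$, and \eqref{conjugate} is an equality.
\end{proof}

\section{Modulus and argument: proof of Theorem \ref{gt}} \label{family}

Put $b=tp$, let $0<x<y<1$, and put $h=y-x$. We first record the usual estimate for a power. For $s\in(x,y)$ we have $s-x\leq s\leq1$, so $s^{b-1}$ lies between $(s-x)^{b-1}$ and $1$. Hence $y^b-x^b=\int_x^y bs^{b-1}\,ds$ lies between $h^b$ and $bh$, and
\begin{equation} \label{power}
h^{b\vee1}\lesssim y^b-x^b\lesssim h^{b\wedge1}.
\end{equation}

\medskip
\noindent\emph{The inverse map.} If $\beta\geq b$, then
\[
|g_t(y)-g_t(x)|\geq|g_t(y)|-|g_t(x)|=y^b-x^b\gtrsim h^\beta .
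\]

\medskip
\noindent\emph{The forward map.} For real $u,v$ we have $|e^{iu}-e^{iv}|\leq2\wedge|u-v|\leq2|u-v|^\alpha$. Changing first the modulus and then the argument therefore gives
\begin{equation} \label{polar}
|Re^{iu}-re^{iv}|\leq(R-r)+2r|u-v|^\alpha\qquad(0<r\leq R).
\end{equation}
Also $0<x^{-t}-y^{-t}\leq tx^{-t-1}h$, by the mean value theorem. So if $\alpha(t+1)\leq b$, then
\[
|g_t(y)-g_t(x)|\leq(y^b-x^b)+2t^\alpha x^{b-\alpha(t+1)}h^\alpha\lesssim h^\alpha ,
\]
where the first term is bounded by \eqref{power}, since $\alpha\leq b\wedge1$.

\medskip
\noindent\emph{Sharpness.} For $f=g_t$, the points in the proof of Theorem \ref{necessary} are $x_k=(\pi k)^{-1/t}$, so $|x_n-x_{2n}|\approx n^{-1/t}$. If $g_t$ is $\alpha$-H\"{o}lder, then \eqref{far} gives $1-p/\alpha\leq-1/t$, that is, $\alpha\leq tp/(t+1)$. If $g_t^{-1}$ is $\beta^{-1}$-H\"{o}lder, then \eqref{near} gives $-1/t\leq-p/\beta$, that is, $\beta\geq tp$. \hfill\qed

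\section{Extension to all winding functions} \label{general}

Nothing above depends on this section. We show that the same estimates apply to every spiral $\spi(\phi)$, with no regularity assumed of the winding function. The construction follows the idea of parametrising by variation, as in \cite{cgv}, with an explicit integral taking the place of the variation. Write
\[
\gamma(u)=\phi(u)e^{iu},\qquad M(u,v)=\int_u^v\phi(s)^{1/\alpha}\,ds .
\]

\begin{thm} \label{criterion}
Let $\phi$ be a winding function. An $(\alpha,\beta)$-H\"{o}lder homeomorphism from $(0,1)$ onto $\spi(\phi)$ exists if and only if
\begin{equation} \label{test}
M(u,v)\lesssim|\gamma(u)-\gamma(v)|^{1/\beta}\qquad(1<u<v<\infty).
\end{equation}
\end{thm}

\begin{proof}
Let $1<u<v$ and $d=|\gamma(u)-\gamma(v)|$. Since the spiral is bounded, $d\lesssim d^{1/\beta}$.

Suppose $f$ is such a homeomorphism. If $v-u\geq\pi$, let $n=\lfloor(v-u)/\pi\rfloor$. Since $\phi$ is decreasing, summing over half turns as in \eqref{far} gives
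\[
M(u,v)\leq2\pi\sum_{k=0}^{n-1}\phi(u+k\pi)^{1/\alpha}\lesssim|f^{-1}(\gamma(u))-f^{-1}(\gamma(v))|\lesssim d^{1/\beta}.
\]
If $v-u<\pi$, then the distance from $\gamma(u)$ to the ray from $0$ through $\gamma(v)$ is at least $\phi(u)\sin\frac{v-u}{2}$. As $\phi^{1/\alpha}\lesssim\phi$, we get $M(u,v)\lesssim\phi(u)(v-u)\lesssim d\lesssim d^{1/\beta}$.

Conversely, \eqref{test} implies $M(1,\infty)<\infty$, so $\psi(u)=\phi(u)+M(u,\infty)$ is a decreasing homeomorphism from $(1,\infty)$ onto a bounded interval $(0,L)$. Put
\[
h=\psi(u)-\psi(v)=\phi(u)-\phi(v)+M(u,v).
\]
Then $h\leq d+M(u,v)\lesssim d^{1/\beta}$, while \eqref{polar} gives
\[
d\leq\phi(u)-\phi(v)+2\phi(v)(v-u)^\alpha\leq h+2M(u,v)^\alpha\lesssim h^\alpha .
\]
Hence $x\mapsto\gamma(\psi^{-1}(Lx))$ is an $(\alpha,\beta)$-H\"{o}lder homeomorphism onto $\spi(\phi)$.
\end{proof}

For example, Corollary \ref{solution} holds for $\spi(\phi)$ whenever $\phi(u)-\phi(v)\approx u^{-p}-v^{-p}$ for all $u<v$. Indeed, in this case $\phi(u)\approx u^{-p}$, so \eqref{test} with $v=2u\to\infty$ implies \eqref{conjugate}. Conversely, \eqref{conjugate} implies
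\[
M(u,v)\lesssim\int_u^v s^{-1-p/\beta}\,ds\lesssim(u^{-p}-v^{-p})^{1/\beta}\lesssim|\gamma(u)-\gamma(v)|^{1/\beta}.
\]

Some control on the gaps between turns is needed here. It is not enough that $u^p\phi(u)$ be Lipschitz and bounded away from $0$ and $\infty$, which is the hypothesis of the bi-Lipschitz reduction in Theorem 6.1 of the arXiv version of \cite{fraser}. To see this, take $\phi=w^{-p}$, where $w$ interpolates linearly between the values
\[
w(1)=1,\qquad w(10n)=10n,\qquad w(10n+2\pi)=10n+e^{-n}\qquad(n\geq1).
\]
Then $w$ is strictly increasing and Lipschitz with $w(u)\approx u$, so $u^p\phi(u)=(u/w(u))^p$ satisfies that hypothesis. But for $u=10n$ and $v=u+2\pi$ we have $|\gamma(u)-\gamma(v)|\leq pe^{-n}$ and $M(u,v)\approx n^{-p/\alpha}$. Thus \eqref{test} fails for every $\alpha$ and $\beta$, and $\spi(\phi)$ is not bi-Lipschitz equivalent to $\spp$. This has no bearing on the results of \cite{fraser} for $\spp$ itself.

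\end{document}
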